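\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}_2(\RR)}
\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\inv}{^{-1}}

\title{A short proof of Shah's theorem on expanding translates\\ of horospherical patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a lattice in a Lie group $L$, and let $G$ be a semisimple subgroup of $L$ with dense image in $L/\Lambda$. Shah proved that expanding translates of a patch of a horospherical subgroup of $G$ become equidistributed in $L/\Lambda$. We deduce this theorem, in full generality, from Ratner's description of individual trajectories of one-parameter unipotent flows. The deduction uses Baire's category theorem, Mautner's lemma, one identity in $\SL$ and an elementary property of Weyl groups. It needs no estimates for polynomial maps, no arithmeticity or reduction theory, and no expansion lemma for linear representations.
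\end{abstract}

\section{Introduction}

Let $L$ be a connected Lie group, $\Lambda$ a lattice in $L$, and $G$ a semisimple Lie subgroup of $L$, not necessarily closed. Write $X=L/\Lambda$, let $\pi:L\to X$ be the quotient map, and let $\mu_L$ be the $L$-invariant probability measure on $X$. When $G=L$, the equidistribution of expanding pieces of horospheres follows from mixing, by a thickening argument which goes back to Margulis (see \cite{EM}). When $G$ has smaller dimension than $L$, a piece of a $G$-orbit is a null set and mixing gives no information. This case was settled by Shah \cite[Theorem~1.4]{Shah}. The purpose of this paper is to give a simpler proof of his result.

Throughout, $G$ is a connected semisimple real algebraic group, regarded with its own Lie group topology. Lie algebras are denoted by the corresponding gothic letters, and $\la g_1,\dots,\la g_m$ are the simple ideals of $\la g$. For probability measures on $X$, the notation $\nu_i\to\mu_L$ means that $\int f\,d\nu_i\to\int f\,d\mu_L$ for all bounded continuous $f$. As $\mu_L$ is a probability measure, it is enough to test $f\in C_c(X)$.

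\begin{notation}\label{not:A}
Let $A\subset G$ be an $\RR$-split torus whose roots in $\la g$ form a root system, and choose simple roots for this system. Let $\{a_i\}$ be a sequence in the closed positive Weyl chamber, along which each simple root either stays bounded or tends to infinity. Set
\[
U^+=\{g\in G: a_i\inv ga_i\to e\text{ as }i\to\infty\}.
\]
\end{notation}

\begin{theorem}[Shah]\label{thm:main}
In notation~\ref{not:A}, suppose that no proper closed normal subgroup of $G$ contains $U^+$, and that $\overline{\pi(G)}=X$. If $\lambda$ is a probability measure on $U^+$, absolutely continuous with respect to Haar measure, then
\[
a_i\pi_*\lambda\to\mu_L\qquad\text{as }i\to\infty.
\]
Consequently $\bigcup_i a_i\pi(\Omega)$ is dense in $X$ for every Borel set $\Omega\subset U^+$ of positive Haar measure.
\end{theorem}

We obtain this from the next statement, which in \cite{Shah} is part of a corollary of theorem~\ref{thm:main}.

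\begin{theorem}\label{thm:G}
Suppose that $\overline{\pi(G)}=X$. Let $\{g_i\}$ be a sequence in $G$ such that $\|\Ad g_i|_{\la g_j}\|\to\infty$ for $j=1,\dots,m$. Then $g_i\pi_*\beta\to\mu_L$ for every absolutely continuous probability measure $\beta$ on $G$.
\end{theorem}

The set $a_i\pi(\Omega)=(a_i\Omega a_i\inv)\pi(a_i)$ is a large piece of a unipotent orbit, but its base point $\pi(a_i)$ may diverge or approach a proper closed orbit. For this reason neither Ratner's equidistribution theorem \cite{R:dist} nor its uniform version, due to Dani and Margulis \cite{DM}, applies to it. Shah overcomes the difficulty by combining Ratner's classification of invariant measures \cite{R:meas} with three further ingredients:
\begin{enumerate}
\item a non-divergence theorem for polynomial maps in several variables, with an algebraic criterion whose proof uses Margulis' arithmeticity theorem and treats rank one separately;
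\item a linearisation theorem for such maps near the singular sets;
\item a result on the expansion of vectors by $a_i\Omega$ in linear representations.
\end{enumerate}
The later treatments known to us rest on linearisation as well (for example \cite{SW}), or construct height functions to prove related statements about random walks and time averages (for example \cite{PSS}).

The only deep result we quote is theorem~\ref{thm:Ratner}, due to Ratner. It concerns one trajectory of one flow from a fixed initial point, and asserts no uniformity. Its own proof involves measure classification, together with non-divergence and avoidance for a single trajectory, and we do not claim to dispense with these. They are among the facts that \cite{Shah} also takes as known, there in the stronger forms (1) and (2). What is replaced here is the whole passage from unipotent flows to translates.

The steps are as follows. In section~2 we note that almost every point of $\pi(G)$ is equidistributed under a suitable unipotent flow. In section~3 we show, by a category argument, that a measure close to $\mu_L$ remains close to $\mu_L$ when it is averaged along a unipotent trajectory of any large length. In section~4 the Bruhat decomposition of $\SL$ turns such an average into a translation by a diagonal element. Thus equidistribution propagates along coroots. In section~5 we see that every element of a maximal split torus is reached in a bounded number of these moves. The theorems are proved in section~6.

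Several of the ideas have earlier sources. The closest work is that of Eskin, Margulis and Mozes \cite[\S4]{EMM}, who pass from unipotent trajectories to translates by certain one-parameter diagonal groups, starting from the uniform theorem of \cite{DM}; our section~4 is a variant of this idea. For ergodic flows, proposition~\ref{prop:stable} also follows from \cite{DM}. The category argument by which we prove it is Osgood's; for related work on everywhere convergent ergodic averages see \cite{KW,CV}. The moves of section~5 are the Weyl group analogue of the elementary transformations in the theory of majorisation \cite{HLP}; compare \cite{Kostant}. We have not seen these ideas combined to prove theorem~\ref{thm:main}.

\section{Trajectories of one-parameter unipotent flows}

\begin{notation}\label{not:SL2}
Given a continuous homomorphism $\varphi:\SL\to G$, let $u(t)$, $v(t)$, $d(t)$ and $w$ denote the images of
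\[
\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\begin{pmatrix}t&0\\0&t\inv\end{pmatrix}\ (t>0),\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The operators $\Ad u(t)$ on $\la l$ are unipotent, as in any finite dimensional representation of $\SL$. For $f\in C_c(X)$ and $T>0$ define $M_Tf\in C_c(X)$ by
\[
M_Tf(y)=\frac1T\int_0^T f(u(t)y)\,dt .
\]
We call $\varphi$ \emph{full} if $\frac{d}{dt}u(t)|_{t=0}$ has a nonzero component in every $\la g_j$.
\end{notation}

\begin{theorem}[Ratner {\cite[Theorem~B]{R:dist}, \cite[Theorem~1.1]{R:meas}}]\label{thm:Ratner}
\leavevmode
\begin{enumerate}
\item Let $\{u(t)\}$ be an $\Ad$-unipotent one-parameter subgroup of $L$, and let $y\in X$. There is a closed connected subgroup $H\supset\{u(t)\}$ such that $Hy$ is closed and carries an $H$-invariant, $\{u(t)\}$-ergodic probability measure $\nu$, and
\[
\frac1T\int_0^Tf(u(t)y)\,dt\to\int f\,d\nu\qquad\text{as }T\to\infty,\quad\forall f\in C_c(X).
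\]
\item For $y=\pi(e)$, only countably many subgroups $H$ arise in this way as $\{u(t)\}$ varies.
\end{enumerate}
\end{theorem}

We also recall the following textbook fact (see \cite[Chapter~III]{BM}).

\begin{lemma}[Mautner]\label{lem:Mautner}
In a continuous unitary representation of $L$, a vector fixed by $\{u(t)\}$ is fixed by $\varphi(\SL)$. It is also fixed by every $l\in L$ such that $d(t)\,l\,d(t)\inv\to e$ as $t\to0$ or as $t\to\infty$.
\end{lemma}

\begin{proposition}\label{prop:start}
Suppose that $\overline{\pi(G)}=X$ and that $\varphi$ is full. Then for every absolutely continuous probability measure $\beta$ on $G$ and every $f\in C_c(X)$,
\[
\int M_Tf\,d(\pi_*\beta)\to\int f\,d\mu_L\qquad\text{as }T\to\infty .
\]
\end{proposition}

\begin{proof}
Write $u(t)=\exp(tY)$. For $g\in G$, let $H_g$ be the subgroup which theorem~\ref{thm:Ratner} attaches to $\{g\inv u(t)g\}$ and $\pi(e)$. Let $H\neq L$ be one of these countably many subgroups. The set
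\[
\{g\in G:\Ad(g\inv)Y\in\la h\}
\]
is the zero set of an analytic map on the connected manifold $G$, so it is null or equal to $G$. In the second case $\la h$ contains the ideal of $\la g$ generated by $Y$, which is $\la g$ because $\varphi$ is full. Then the closed set $\pi(H)$ contains $\pi(G)$, so $H\Lambda=L$. As $\Lambda$ is countable and $L$ is connected, this gives $H=L$, a contradiction.

Hence $H_g=L$ for almost every $g$. Since $u(t)\pi(g)=g\,\pi(g\inv u(t)g)$ and $g\mu_L=\mu_L$, we get $M_Tf(\pi(g))\to\int f\,d\mu_L$ for such $g$. Now apply dominated convergence.
\end{proof}

\section{Unipotent averages of nearly invariant measures}

In this section $\varphi$ need not be full, and $\{u(t)\}$ need not act ergodically on $X$. From theorem~\ref{thm:Ratner} we use only that $M_Tf(y)$ has a limit for every $y$.

\begin{proposition}\label{prop:stable}
Let $\nu_i$ be probability measures on $X$ with $\nu_i\to\mu_L$, and let $T_i\to\infty$. Then
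\[
\int M_{T_i}f\,d\nu_i\to\int f\,d\mu_L,\qquad\forall f\in C_c(X).
\]
\end{proposition}

\begin{proof}
We may assume that $|f|\le1$. For $y\in X$ put
\[
\omega(y)=\inf_{O,\,n}\ \sup\{|M_Sf(y')-M_Tf(y')|: y'\in O,\ S,T\ge n\},
\]
where $O$ runs over the open neighbourhoods of $y$ and $n$ over $\NN$. For $c>0$ the set $B_c=\{y:\omega(y)\ge c\}$ is closed. For $\epsilon>0$ consider the closed sets
\[
E_n(\epsilon)=\{y\in X:|M_Sf(y)-M_Tf(y)|\le\epsilon,\ \forall S,T\ge n\}.
\]

\begin{claim}\label{claim:interior}
For every $c>0$, the set $B_c$ has empty interior.
\end{claim}

By theorem~\ref{thm:Ratner} the sets $E_n(c/2)$, $n\in\NN$, cover $X$. By Baire's theorem the union of their interiors is dense. On this union $\omega\le c/2$, and the claim follows.

\begin{claim}\label{claim:null}
For every $c>0$, we have $\mu_L(B_c)=0$.
\end{claim}

Let $Z$ be the centraliser of $\{u(t)\}$ in $L$. For $y\in X$, $s\in\RR$ and $z\in Z$,
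\[
|M_Tf(u(s)y)-M_Tf(y)|\le 2|s|/T,\qquad
|M_Tf(zy)-M_Tf(y)|\le\sup_{x\in X}|f(zx)-f(x)| .
\]
The first inequality shows that $B_c$ is $\{u(t)\}$-invariant. By the second, and the uniform continuity of $f$, there is a neighbourhood $C$ of $e$ in $Z$ such that $CB_c\subset B_{c/2}$.

Let $F\subset L$ be the stabiliser of the indicator function of $B_c$ in $L^2(X,\mu_L)$; it is a closed subgroup. By lemma~\ref{lem:Mautner}, $\la f$ is an $\SL$-submodule of $\la l$ which contains all vectors of nonzero weight for $\{d(t)\}$. A complementary submodule has only the weight zero, so $\SL$ acts trivially on it. Therefore $\la l=\la z+\la f$, and $CF$ is a neighbourhood of $e$ in $L$.

Suppose that $\mu_L(B_c)>0$, and take $y$ in the support of $\mu_L|_{B_c}$. This support is $F$-invariant and is contained in $B_c$. Hence $B_{c/2}$ contains the neighbourhood $CFy$ of $y$, contrary to claim~\ref{claim:interior}. This proves claim~\ref{claim:null}.

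\medskip
Now let $\epsilon>0$. The interiors $O_n$ of the sets $E_n(\epsilon)$ increase with $n$, and their union contains $X\setminus B_\epsilon$. So we can fix $n$ with $\mu_L(O_n)>1-\epsilon$. Since $O_n$ is open, for all large $i$ we have $\nu_i(O_n)>1-\epsilon$ and $T_i\ge n$, and hence
\[
\int|M_{T_i}f-M_nf|\,d\nu_i\le3\epsilon .
\]
Finally $\int M_nf\,d\nu_i\to\int M_nf\,d\mu_L=\int f\,d\mu_L$. As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{From unipotent averages to translates}

\begin{definition}
A sequence $\{g_i\}$ in $G$ is \emph{equidistributing} if $g_i\pi_*\beta\to\mu_L$ for every absolutely continuous probability measure $\beta$ on $G$.
\end{definition}

This property passes to subsequences. Conversely, a sequence has it if each of its subsequences has an equidistributing subsequence. We shall therefore pass to subsequences freely.

For $f\in C_c(X)$ and $\beta$ as above, put $I(g)=\int f\,d(g\pi_*\beta)$. Then for $g,b,b',c,c'\in G$,
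\begin{equation}\label{eq:cont}
|I(bgc)-I(b'gc')|\le\sup_{y\in X}|f(by)-f(b'y)|+\sup|f|\cdot\|c\beta-c'\beta\|,
\end{equation}
where $\|\cdot\|$ is the total variation norm. The right side does not depend on $g$. It tends to $0$ as $(b,c)\to(b',c')$, because $f$ is uniformly continuous and translation is continuous on $L^1(G)$.

\begin{lemma}\label{lem:bounded}
If $\{g_i\}$ is equidistributing and $\{b_i\}$, $\{c_i\}$ are relatively compact in $G$, then $\{b_ig_ic_i\}$ is equidistributing.
\end{lemma}

\begin{proof}
We may assume that $b_i\to b$ and $c_i\to c$. Since $c\beta$ is absolutely continuous, $bg_ic\,\pi_*\beta\to b\mu_L=\mu_L$. Now use \eqref{eq:cont}.
\end{proof}

\begin{lemma}\label{lem:Bruhat}
In notation~\ref{not:SL2}, let $T_i\to\infty$, and let $g_i\in G$ satisfy
\[
g_i\inv v(r)g_i=v(\kappa_ir),\quad\forall r\in\RR,\qquad\text{where }0<\kappa_i\le T_i .
\]
Assume that either
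\begin{enumerate}
\item $\overline{\pi(G)}=X$, $\varphi$ is full, and $g_i=e$ for all $i$; or
\item $\{g_i\}$ is equidistributing.
\end{enumerate}
Then $\{d(T_i)wg_i\}$ is equidistributing.
\end{lemma}

\begin{proof}
Fix $f$ and $\beta$. By proposition~\ref{prop:start} in case (1), and by proposition~\ref{prop:stable} in case (2),
\[
\frac1{S_i}\int_0^{S_i}I(u(t)g_i)\,dt=\int M_{S_i}f\,d(g_i\pi_*\beta)\to\int f\,d\mu_L
\]
whenever $S_i\to\infty$. Taking $S_i=(1+\epsilon)T_i$ and $S_i=T_i$ and subtracting, we get for each fixed $\epsilon>0$ that
\begin{equation}\label{eq:window}
\frac1{\epsilon T_i}\int_{T_i}^{(1+\epsilon)T_i}I(u(t)g_i)\,dt\to\int f\,d\mu_L .
\end{equation}

Multiplication of matrices shows that
\[
u(t)=v(1/t)\,d(t)\,w\,v(1/t),\qquad\forall t>0 .
\]
Put $h_i=d(T_i)wg_i\,v(\kappa_i/T_i)$. For $t=sT_i$ with $1\le s\le1+\epsilon$, the identity gives
\[
u(t)g_i=v(1/t)\,d(s)\cdot h_i\cdot v\bigl((s\inv-1)\kappa_i/T_i\bigr).
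\]
Since $\kappa_i/T_i\le1$, the factors on both sides of $h_i$ are uniformly close to $e$ when $\epsilon$ is small and $i$ is large. So given $\delta>0$, by \eqref{eq:cont} there is $\epsilon>0$ such that, for all large $i$,
\[
|I(u(t)g_i)-I(h_i)|\le\delta,\qquad\forall t\in[T_i,(1+\epsilon)T_i].
\]
With \eqref{eq:window} this yields $\limsup_i|I(h_i)-\int f\,d\mu_L|\le\delta$. Thus $\{h_i\}$ is equidistributing, and lemma~\ref{lem:bounded} removes the bounded factor $v(\kappa_i/T_i)$.
\end{proof}

\section{Some results on root systems}

\begin{notation}
Let $G=K\exp(\la a)K$ be a Cartan decomposition, with $K$ compact and $\la a$ a maximal split abelian subalgebra. Let $W$ be the Weyl group and $\Delta$ a set of simple roots for $\la a$. For a root $\alpha$, let $\alpha^\vee\in\la a$ be its coroot, so that $\alpha(\alpha^\vee)=2$, and let $s_\alpha\xi=\xi-\alpha(\xi)\alpha^\vee$. There is a homomorphism $\varphi_\alpha:\SL\to G$, with image in the simple factor to which $\alpha$ belongs, such that for all $\xi\in\la a$ and $\tau,r\in\RR$,
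\begin{equation}\label{eq:root}
d(e^\tau)=\exp(\tau\alpha^\vee),\qquad \Ad(w)\xi=s_\alpha\xi,\qquad
\exp(-\xi)\,v(r)\exp(\xi)=v(e^{\alpha(\xi)}r).
\end{equation}
(See \cite[Proposition~6.52]{Knapp}; the $\la{sl}_2$-triple given there integrates to $\SL$ because $G$ is linear.)
\end{notation}

\begin{definition}
Let $\xi,\eta\in\la a$. We say that $\eta$ is a \emph{pinch} of $\xi$ along the root $\alpha$ if $\eta$ lies on the closed segment joining $\xi$ to $s_\alpha\xi$.
\end{definition}

In particular $\xi$ and $s_\alpha\xi$ are pinches of $\xi$. For $G=\mathrm{SL}_3(\RR)$, an example of two successive pinches is $(2t,-t,-t)\mapsto(t,0,-t)\mapsto0$.

\begin{proposition}\label{prop:pinch}
Let $\eta_i$ be a pinch of $\xi_i$ for each $i$. If $\{\exp\eta_i\}$ is equidistributing, then so is $\{\exp\xi_i\}$.
\end{proposition}

\begin{proof}
Passing to a subsequence, and replacing the root by its negative if necessary, we may assume that all the pinches are along one root $\alpha$ and that $\alpha(\xi_i)\ge0$. The point $s_\alpha\eta_i$ lies on the same segment as $\eta_i$, so
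\[
s_\alpha\eta_i=\xi_i-\tau_i\alpha^\vee\qquad\text{with }0\le\tau_i\le\alpha(\xi_i).
\]
Applying $\alpha$ we find $\alpha(\eta_i)=2\tau_i-\alpha(\xi_i)\le\tau_i$. Take $\varphi=\varphi_\alpha$, $g_i=\exp\eta_i$, $T_i=e^{\tau_i}$ and $\kappa_i=e^{\alpha(\eta_i)}\le T_i$. By \eqref{eq:root},
\[
g_i\inv v(r)g_i=v(\kappa_ir)\qquad\text{and}\qquad\exp\xi_i=d(T_i)\,w\,g_i\,w\inv .
\]
We may assume that $\{T_i\}$ is bounded or tends to infinity. In the first case the conclusion follows from lemma~\ref{lem:bounded}, and in the second from lemmas~\ref{lem:Bruhat}(2) and~\ref{lem:bounded}.
\end{proof}

\begin{lemma}\label{lem:chain}
For $J\subset\Delta$, let $\la a_J$ be the span of $\{\alpha^\vee:\alpha\in J\}$. Every $\xi\in\la a_J$ can be carried to $0$ by at most $|J|\cdot|W|$ successive pinches along roots in $J$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Choose $\gamma\in J$, and let $\ell$ be a linear form on $\la a_J$ with kernel $\la a_{J\setminus\{\gamma\}}$. It suffices to reach this kernel in at most $|W|$ pinches, and we may suppose that $\ell(\xi)>0$.

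Let $W_J$ be the group generated by $\{s_\alpha:\alpha\in J\}$. The vector $\sum_{\sigma\in W_J}\sigma\xi$ lies in $\la a_J$ and is annihilated by every $\alpha\in J$, so it is zero. Hence $\ell(\sigma\xi)<0$ for some $\sigma\in W_J$. Write $\sigma$ as a product of at most $|W|$ of the generators, and apply them to $\xi$ one after another. Joining the successive images by segments gives a polygonal path from $\xi$ to $\sigma\xi$. Follow this path until $\ell$ first vanishes. Each segment traversed, wholly or in part, is a pinch.
\end{proof}

\section{Proofs of the main results}

\subsection*{Translates of measures on $G$}

\begin{proof}[Proof of theorem~\ref{thm:G}]
By the Cartan decomposition and lemma~\ref{lem:bounded}, we may assume that $g_i=\exp\xi_i$ with $\xi_i\in\la a$. Write $\xi_i=\xi_i^1+\dots+\xi_i^m$ with $\xi_i^j\in\la a\cap\la g_j$. By hypothesis $\xi_i^j\to\infty$ for each $j$. By lemma~\ref{lem:chain} there is an $N$, independent of $i$ and $j$, and there are chains
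\[
\xi_i^j=\xi^j_{i,0},\ \xi^j_{i,1},\ \dots,\ \xi^j_{i,N}=0
\]
in which each term is a pinch of the preceding one along a root of $\la g_j$. Note that a pinch along a root of $\la g_j$ leaves the other components of a vector unchanged.

After passing to a subsequence, the root used at each step does not depend on $i$, and each of the finitely many sequences $\{\xi^j_{i,n}\}_{i\in\NN}$ is bounded or tends to infinity. Let $n(j)<N$ be the largest $n$ for which it tends to infinity. As the next sequence in the chain is bounded, there is a root $\alpha_j$ of $\la g_j$ such that
\begin{equation}\label{eq:last}
\xi^j_{i,n(j)}=\tau_i^j\alpha_j^\vee+O(1),\qquad|\tau_i^j|\to\infty .
\end{equation}
Passing to a further subsequence, and replacing $\alpha_j$ by $-\alpha_j$ if necessary, we may assume that $\tau_i^j>0$. Put $\tau_i=\min_j\tau_i^j$, so that $\tau_i\to\infty$.

The images of the $\varphi_{\alpha_j}$ commute, so $\varphi=\varphi_{\alpha_1}\cdots\varphi_{\alpha_m}$ is a homomorphism, and it is full. By lemmas~\ref{lem:Bruhat}(1) and~\ref{lem:bounded}, the sequence
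\[
d(e^{\tau_i})=\exp\Bigl(\sum_j\tau_i\alpha_j^\vee\Bigr)
\]
is equidistributing. Since $\tau_i\alpha_j^\vee$ is a pinch of $\tau_i^j\alpha_j^\vee$, applying proposition~\ref{prop:pinch} $m$ times shows that $\{\exp\sum_j\tau_i^j\alpha_j^\vee\}$ is equidistributing. By \eqref{eq:last} and lemma~\ref{lem:bounded}, so is $\{\exp\sum_j\xi^j_{i,n(j)}\}$. At most $mN$ further applications of proposition~\ref{prop:pinch}, going back along the chains, show that $\{\exp\xi_i\}$ is equidistributing.
\end{proof}

\subsection*{Translates of measures on $U^+$}

\begin{proof}[Proof of theorem~\ref{thm:main}]
For each weight $\chi$ of $A$ on $\la g$, the positive numbers $\chi(a_i)$ either tend to infinity or are bounded above. The weight spaces of the first kind add up to the Lie algebra $\la u^+$ of $U^+$. Those of the second kind add up to a subalgebra $\la p^-$. Thus
\[
\la g=\la p^-\oplus\la u^+\qquad\text{and}\qquad\sup_i\|\Ad a_i|_{\la p^-}\|<\infty .
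\]
Each $\la g_j$ is $A$-invariant, so $\la u^+=\bigoplus_j(\la u^+\cap\la g_j)$. If one of these summands were zero, $U^+$ would lie in the kernel of the action of $G$ on $\la g_j$, which is a proper closed normal subgroup. Hence $\|\Ad a_i|_{\la g_j}\|\to\infty$ for all $j$, and theorem~\ref{thm:G} applies to $\{a_i\}$.

Let $P^-$ be the connected subgroup with Lie algebra $\la p^-$. Given $f\in C_c(X)$ and $\delta>0$, the bound on $\Ad a_i|_{\la p^-}$ provides a neighbourhood $O$ of $e$ in $P^-$ such that
\[
|f(a_ipa_i\inv y)-f(y)|\le\delta,\qquad\forall p\in O,\ y\in X,\ i\in\NN .
\]
Let $\theta$ be an absolutely continuous probability measure on $O$, and let $\beta$ be the image of $\theta\times\lambda$ under the product map $P^-\times U^+\to G$. This map is a local diffeomorphism, so $\beta$ is absolutely continuous on $G$. Since $a_i\pi(pu)=(a_ipa_i\inv)\,a_i\pi(u)$, we have
\[
\Bigl|\int f\,d(a_i\pi_*\beta)-\int f\,d(a_i\pi_*\lambda)\Bigr|\le\delta,\qquad\forall i\in\NN .
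\]
By theorem~\ref{thm:G} the first integral tends to $\int f\,d\mu_L$. As $\delta$ is arbitrary, $a_i\pi_*\lambda\to\mu_L$. For the last assertion, choose $\lambda$ concentrated on $\Omega$ and recall that $\mu_L$ has full support.
\end{proof}

\end{document}
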